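\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Optimal packings of Hamilton cycles throughout\\ the random directed graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph whose smallest in- or out-degree is $\delta$ has at most $\delta$ edge-disjoint Hamilton cycles. We prove that with high probability this bound is attained at every step of the random directed graph process. This answers a question of Frieze. In particular, the bound is typically attained by the binomial random digraph $\D(n,p)$ for every $p$. Ferber, Kronenberg and Long obtained an approximate version of the latter statement for $p=\omega(\log^4n/n)$, and Ferber and Mond obtained the exact version for $p\ge\log^{15}n/n$.
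\end{abstract}

\section{Introduction}

A directed cycle which visits all vertices of a digraph $D$ is called a \emph{Hamilton cycle}. The \emph{packing} problem asks for the largest number $\psi(D)$ of edge-disjoint Hamilton cycles in $D$. Each such cycle enters and leaves every vertex, so
$$\psi(D)\le\delta(D):=\min\{\delta^+(D),\delta^-(D)\}.$$
We are interested in whether equality holds for random digraphs. As usual, an event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\medskip
{\bf Random graphs.} For an undirected graph the corresponding bound is half the minimum degree, rounded down. Bollob\'as and Frieze \cite{BF} showed that random graphs of bounded minimum degree attain it. The same is now known for $\mathcal G(n,p)$ with any $p$, by work of Knox, K\"uhn and Osthus \cite{KKO}, Krivelevich and Samotij \cite{KS}, and K\"uhn and Osthus \cite{KO2}.

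\medskip
{\bf Random digraphs.} Let $\D(n,p)$ be the digraph on $[n]$ which contains each of the $n(n-1)$ possible arcs independently with probability $p$. In the \emph{random directed graph process} $D_0,D_1,\dots,D_{n(n-1)}$ these arcs are added one at a time in a uniformly random order. Frieze \cite{F88} proved that, for fixed $k$, w.h.p.\ the process contains $k$ edge-disjoint Hamilton cycles as soon as $\delta(D_m)=k$. Anastos and Briggs \cite{AB} gave an online version. These results concern densities $p=(\log n+O(\log\log n))/n$.

At larger densities, Ferber, Kronenberg and Long \cite{FKL} found $(1-o(1))np$ edge-disjoint Hamilton cycles in $\D(n,p)$ for $p=\omega(\log^4n/n)$. Ferber and Long \cite{FL} weakened the assumption to $p=\omega(\log^3n/n)$. The strongest exact result we know of is due to Ferber and Mond \cite{FM}, who proved that w.h.p.\ $\psi=\delta$ in $\D(n,p)$ when $p\ge\log^{15}n/n$. Frieze \cite[Section 5.2]{Fbib} asked whether w.h.p.\ $\psi=\delta$ throughout the process.

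\subsection{Our results}

We answer Frieze's question in the affirmative.

\begin{theorem}\label{thm:process}
W.h.p.\ the random directed graph process satisfies $\psi(D_m)=\delta(D_m)$ for all $0\le m\le n(n-1)$ simultaneously.
\end{theorem}

Stopping the process at an independent binomial time gives $\D(n,p)$. Hence the following is immediate.

\begin{theorem}\label{thm:binomial}
For every $p=p(n)\in[0,1]$, w.h.p.\ the digraph $D\sim\D(n,p)$ contains $\delta(D)$ edge-disjoint Hamilton cycles.
\end{theorem}

Thus the packing theorem of \cite{FKL} holds with no error term and no assumption on $p$. Theorem \ref{thm:binomial} closes the gap between the ranges of \cite{F88} and \cite{FM}. Theorem \ref{thm:process} also goes beyond \cite{FM} within its range of densities, since it applies to all steps at once.

\subsection{Notation and terminology}

All digraphs have vertex set $V=[n]$, and $uv$ is the arc from $u$ to $v$. Auxiliary digraphs may have loops, and a loop adds one to both degrees of its vertex. For arbitrary $X,Y\subseteq V$, we write $e_G(X,Y)$ for the number of arcs of $G$ with tail in $X$ and head in $Y$. A \emph{$k$-factor} is a spanning subdigraph with all in- and out-degrees equal to $k$. We identify a $1$-factor with a permutation of $V$, and count its loops as cycles. We let $D^{(k)}$ be the first digraph in the process with $\delta\ge k$.

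Logarithms are natural, $a\pm b$ is the interval $[a-b,a+b]$, and $n$ is always sufficiently large. All asymptotic estimates are uniform in $k$ and $m$. Throughout, $\alpha=10^{-3}$.

\section{Overview and auxiliary results}

\subsection{Proof overview}

We must find $k$ edge-disjoint Hamilton cycles in $D^{(k)}$ for every $k$. For bounded $k$ this is known. For $k\ge\alpha n$ we find a $k$-factor and apply a theorem of K\"uhn and Osthus, as they did for random tournaments in \cite{KO2}.

In the remaining range we follow the two-phase plan of Ferber and Mond \cite{FM}. First one finds $k$ edge-disjoint $1$-factors and randomly relabels the heads of the arcs, so that every factor has few cycles. This device comes from Ferber, Kwan and Sudakov \cite{FKS}. Then one merges the cycles of each factor, using the double rotations of Frieze \cite{F88} and the online sprinkling of Ferber and Vu \cite{FV}. The following three points allow us to run this plan for all $k$ at once.

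\begin{enumerate}
\item The argument in \cite{FM} uses a gap between the two smallest degrees. Such a gap cannot persist throughout the process. We instead expose all arcs at a small polynomial number of low-degree vertices and keep these vertices fixed under the relabelling. This leaves a random reservoir with average degree of order at least $\sqrt{k\log n}$.
\item A vertex on a short cycle may be forced to use the reservoir, so no vertex should lie on too many short cycles. Ferber and Mond control this by a third moment. We use a moment of order $\log k$, which gives a bound strong enough for every $k$.
\item We rotate along a binary branching process, in which each step reveals only about $(k\log n)^{1/10}$ arcs and is allowed to fail. The probability that the merging as a whole fails is at most $(k\log n)^{-2}$, which we can sum over $k$.
\end{enumerate}

\subsection{Probabilistic tools}

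We use Harris' inequality and the following standard bounds (see \cite{JLR}).

\begin{lemma}[Chernoff's inequality]\label{chernoff}
If $X$ is binomial with mean $\mu>0$, and $t>0$, then
$$\Pr[X\le\mu-t]\le e^{-t^2/(2\mu)},\qquad \Pr[X\ge\mu+t]\le e^{-t^2/(2\mu+t)},\qquad \Pr[X\ge t]\le(e\mu/t)^t.$$
\end{lemma}

\subsection{Factors in digraphs}

A digraph can be viewed as a bipartite graph between tails and heads. Hence every $k$-factor splits into $k$ edge-disjoint $1$-factors, and the Gale--Ryser theorem (see \cite{Lov}) takes the following form.

\begin{theorem}\label{GR}
A digraph $G$ has a $k$-factor if and only if all $X,Y\subseteq V$ satisfy
\begin{equation}\label{eq:GR}
e_G(X,V\setminus Y)\ge k(|X|-|Y|).
\end{equation}
\end{theorem}

Replacing $(X,Y)$ by $(V\setminus Y,V\setminus X)$ and reversing all arcs does not change \eqref{eq:GR}. So it suffices to check \eqref{eq:GR}, in $G$ and in its reverse, when $|Y|<|X|$ and $|Y|\le n/2$. The next lemma deals with large $X$.

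\begin{lemma}\label{large}
Let $0<\eps\le1/2$ and $0\le k\le d$. Suppose that
\begin{enumerate}[(a)]
\item $e_G(X,V),\,e_G(V,X)\in d|X|\pm\eps(d-k)n/8$ for all $X\subseteq V$, and
\item $e_G(X,Y)\ge d|X||Y|/(2n)$ whenever $|X|,|Y|\ge\eps n$.
\end{enumerate}
Then \eqref{eq:GR} holds, in $G$ and in its reverse, whenever $|X|\ge\eps n$ and $|Y|\le n/2$.
\end{lemma}

\begin{proof}
By (a), $e_G(X,V\setminus Y)\ge e_G(X,V)-e_G(V,Y)\ge d(|X|-|Y|)-\eps(d-k)n/4$. This gives \eqref{eq:GR} if $|X|-|Y|\ge\eps n/4$. Otherwise (b) gives $e_G(X,V\setminus Y)\ge\eps dn/4\ge k(|X|-|Y|)$. The hypotheses are invariant under reversal.
\end{proof}

\subsection{Known results on Hamilton cycles}

\begin{theorem}[\cite{F88}, see also \cite{AB}]\label{fixedk}
For every fixed $k$, w.h.p.\ $\psi(D^{(k)})=k$.
\end{theorem}

A digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$.

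\begin{theorem}[{K\"uhn and Osthus \cite[Theorem 1.2]{KO}}]\label{KO}
There is $\tau=\tau(\alpha)\in(0,1)$ such that the following holds for every fixed $\nu\in(0,\tau]$ and large $n$. Every loopless $k$-regular robust $(\nu,\tau)$-outexpander with $k\ge\alpha n$ decomposes into Hamilton cycles.
\end{theorem}

\section{Packing Hamilton cycles in dense random digraphs}

We start with the end of the process, where the argument is short.

\begin{lemma}\label{dense}
W.h.p.\ $\psi(D_m)=\delta(D_m)$ for all $m$ with $\delta(D_m)\ge\alpha n$.
\end{lemma}

\begin{proof}
Let $N=n(n-1)$, fix $m\ge\alpha n^2$, and put $d=m/n$ and $k=\delta(D_m)$. The digraph $\D(n,m/N)$ has exactly $m$ arcs with probability at least $1/(N+1)$. We may therefore ignore any event whose probability in that model is $e^{-n^{\Omega(1)}}$, for all $m$ simultaneously. In particular, by Lemma \ref{chernoff} we may assume that
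\begin{equation}\label{eq:disc}
d-k\le n^{0.6}\quad\text{and}\quad e_{D_m}(X,Y)\in d|X||Y|/n\pm n^{1.6}\ \text{ for all }X,Y\subseteq V.
\end{equation}

We next verify condition (a) of Lemma \ref{large} with $\eps=\alpha$. Let $H$ be the loopless complement of $D_m$, let $\mu=n-1-d$ be its average out-degree, and let $\Delta=n-1-k$ be its largest in- or out-degree. With $\beta=\alpha/8$, the condition reads
\begin{equation}\label{eq:comp}
e_H(X,V),\,e_H(V,X)\in\mu|X|\pm\beta(\Delta-\mu)n\quad\text{for all }X\subseteq V.
\end{equation}
This is trivial if $\mu=0$. If $0<\mu\le\beta/2$, then the deviations are at most $\mu n$ and $\Delta\ge1$, so \eqref{eq:comp} holds again.

Let $\mu>\beta/2$ and work in the binomial model. By Lemma \ref{chernoff} and a union bound over $X$, there is a constant $C$ such that all the deviations are at most $Cn\sqrt\mu$ with probability $1-e^{-\Omega(n)}$. The out-degrees of $H$ are independent binomial variables with mean $\mu$ and success probability at most $1-\alpha$. By Poisson or normal approximation, each exceeds $\mu+C\sqrt\mu/\beta$ with probability bounded away from zero. So one of them does with probability $1-e^{-\Omega(n)}$, and \eqref{eq:comp} follows.

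Now suppose that $k\ge\alpha n$. If $|X|\le k$, then $e_{D_m}(X,V\setminus Y)\ge k|X|-|X||Y|$ gives \eqref{eq:GR}, and likewise in the reverse digraph. If $|X|>k$ we use Lemma \ref{large}, whose condition (b) follows from \eqref{eq:disc}. Hence $D_m$ has a $k$-factor $R$. By \eqref{eq:disc}, $R$ omits at most $n^{1.6}$ arcs of $D_m$.

Take $\tau$ from Theorem \ref{KO} and let $\nu=\alpha\tau/2$. Given $S$ with $|S|\ge\tau n$, let $T$ be the set of vertices with fewer than $\nu n$ in-neighbours in $S$ in $R$. Then
$$\nu n|T|\ge e_R(S,T)\ge\alpha\tau n|T|-2n^{1.6},$$
so $|T|=o(n)$. Thus $R$ is a robust $(\nu,\tau)$-outexpander, and Theorem \ref{KO} applies.
\end{proof}

\section{Converting $1$-factors into Hamilton cycles}

In this section we show that a very sparse random reservoir can merge the cycles of many $1$-factors.

\begin{definition}
A digraph $G$ is \emph{thin} if its in- and out-degrees are at most $n/100$, and $e_G(X,Y)\le|X||Y|/2$ whenever $|X|=|Y|\ge n^{1/4}$. Given sets $Z^+,Z^-\subseteq V$, an ordered pair $uv$ is \emph{free} if $u\notin Z^+$ and $v\notin Z^-$.
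\end{definition}

\begin{lemma}\label{merge}
Fix $c>0$. Let $1\le k\le n$, $K=k\log n$ and $\rho=\lceil K^{1/3}\rceil$, and let $Z=Z^+\cup Z^-$ have size at most $\sqrt n$. Let $M_1,\dots,M_k$ be edge-disjoint $1$-factors such that
\begin{enumerate}[(i)]
\item each $M_i$ has at most $\log^2n$ cycles;
\item one free arc is \emph{marked} on each cycle of each $M_i$, and every vertex is the tail of at most $\rho$ marked arcs and the head of at most $\rho$ marked arcs.
\end{enumerate}
Let $B$ be a digraph containing all free arcs of the $M_i$. Form $B'$ by adding each free pair to $B$ independently with probability $q\ge c\sqrt K/n$. Then, with probability at least $1-K^{-2}$, either $B'$ is not thin or $B'\cup M_1\cup\dots\cup M_k$ contains $k$ edge-disjoint Hamilton cycles.
\end{lemma}

\begin{proof}
Put $w=K^{1/10}$ and $a=\lceil\sqrt nK^{-1/5}\rceil$. Note that $K\to\infty$ and $a\ge n^{1/4}$.

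\medskip\noindent{\bf Queries.} Take independent random sets of free pairs as follows: $2\rho$ \emph{out-layers} and $2\rho$ \emph{in-layers}, each of density $w/n$, and one \emph{closing layer} of density $q/2$. Since $4\rho w/n\le q/2$, we may couple them so that they all lie in $B'$. An \emph{out-query} at $x$ reveals the arcs leaving $x$ in the first out-layer not yet used for $x$. An \emph{in-query} is defined symmetrically.

An arc is \emph{known} if it lies in $B$ or has been revealed in some layer. A revealed arc is \emph{new} if it was not known just before. We only ever add new arcs to a factor. These lie in no $M_j$, and an arc is new only once, so the cycles that we build will be edge-disjoint.

If the known arcs ever form a digraph which is not thin, then $B'$ is not thin and we stop. Until then the following holds. If $x\notin Z^+$, and $T\subseteq V\setminus Z$ is a previously chosen set of at least $n/20$ vertices, then an out-query at $x$ finds two new arcs from $x$ to $T$, except with conditional probability at most
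$$\Pr[\Bin(\lceil n/25\rceil,w/n)\le1]\le\beta:=e^{-w/30}.$$
The same is true for in-queries at $x\notin Z^-$.

\medskip\noindent{\bf The procedure.} We treat $M_1,\dots,M_k$ in turn. While the current factor has more than one cycle, choose a cycle with at most $n/2$ vertices and delete its marked arc, obtaining a path $P$. Apply the \emph{extension} step below until $P$ has more than $n/2$ vertices. Then apply the \emph{closing} step, which turns $P$ into a cycle on the same vertex set.

After each such round, every cycle with at most $n/2$ vertices is an untouched cycle of $M_i$, and so has a marked arc. Every round includes an extension, and every extension absorbs a cycle. Thus each factor needs at most $\log^2n$ steps of each kind.

Both steps \emph{activate} certain vertices. A vertex is \emph{available} if it lies outside $Z$ and has so far been activated fewer than $\rho$ times, counting over all factors. Only available vertices are activated. Each activation leads to at most one query at that vertex. The only other queries are one out-query at the tail and one in-query at the head of each deleted marked arc. By (ii), we therefore never run out of layers.

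An extension will use one activation, and a closing at most $18a$. Hence the number of unavailable vertices never exceeds
\begin{equation}\label{eq:avail}
|Z|+19ak\log^2n/\rho=O\big(\sqrt n\,k^{7/15}\log^2n\big)=o(n).
\end{equation}

\medskip\noindent{\bf Extension.} Let $P$ have at most $n/2$ vertices and end at $x$. Let $T$ consist of the vertices $y\notin V(P)\cup Z$ whose predecessor $y^-$ on their cycle is available. By \eqref{eq:avail}, $|T|\ge n/2-o(n)$. Make an out-query at $x$ to find a new arc $xy$ with $y\in T$. Add $xy$, delete $y^-y$, and activate $y^-$, which is now the last vertex of $P$. If there is no such arc, we abort. This has probability at most $\beta$.

\medskip\noindent{\bf Closing.} Split $P$ into an initial path $P_1$ and a terminal path $P_2$, each with at least $n/4-1$ vertices. We first search for $a$ paths which have the same vertex set and first vertex as $P_2$, and distinct last vertices. We keep a list of such paths, initially containing only $P_2$. In a \emph{trial} we remove a path $u_1\dots u_h$ from the list and do the following.
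\begin{enumerate}
\item Make an out-query at $u_h$ to find a new arc $u_hu_{i+1}$ such that $1\le i\le h/2$, $u_{i+1}\notin Z$ and $u_i$ is available. Activate $u_i$.
\item Make an out-query at $u_i$ to find two new arcs $u_iu_{j+1}$ such that $h/2<j<h$, $u_{j+1}\notin Z$, and $u_j$ is available and has not been activated in this search. For both values of $j$, activate $u_j$ and add to the list the path
$$u_1\dots u_i\,u_{j+1}\dots u_h\,u_{i+1}\dots u_j.$$
\end{enumerate}
If either query does not supply the required arcs, the trial \emph{fails} and adds nothing to the list. The search ends when the list has $a$ paths. We abort if, for some $t\ge1$, at least $t/3$ of the first $t$ trials fail. Otherwise the list has more than $1+t/3$ paths after $t$ trials. So there are at most $3a$ trials and $9a$ activations.

As $a=o(n)$, it follows from \eqref{eq:avail} that both queries in a trial have at least $n/8-o(n)$ admissible targets. A trial thus fails with conditional probability at most $2\beta$, and the search aborts with probability at most
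$$\sum_{t\ge1}2^t(2\beta)^{t/3}=O(\beta^{1/3}).$$
Let $A$ be the set of last vertices of the $a$ paths found.

Now run the same search on $P_1$ with all directions reversed, using in-queries and keeping the last vertex fixed. In this search we also refuse to activate a vertex $y$ if some pair $xy$ with $x\in A$ has already been examined in the closing layer. Every appearance of $x$ in a set $A$ comes from a separate activation, so $x$ took part in at most $\rho$ earlier such sets. The extra rule therefore excludes at most $\rho a^2=O(nK^{-1/15})=o(n)$ vertices, and the analysis is unchanged. We obtain a set $A'$ of $a$ possible first vertices.

Finally, examine all pairs from $A$ to $A'$ in the closing layer. They are free, none has been examined there before, and by thinness at least half of them are not known. We find a new arc $xy$, except with probability at most $e^{-qa^2/4}\le e^{-cw/4}$, in which case we abort. Take the version of $P_1$ starting at $y$ and the version of $P_2$ ending at $x$. Together with $xy$ and the arc of $P$ from $P_1$ to $P_2$, they form a cycle on $V(P)$.

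\medskip
Summing over all steps, the procedure aborts with probability at most
$$k\log^2n\cdot O\big(e^{-w/90}+e^{-cw/4}\big)\le K^{-2}.\qedhere$$
\end{proof}

\section{Packing Hamilton cycles in sparse random digraphs}

In this section we treat $2^{10}\le k\le\alpha n$ and complete the proof of Theorem \ref{thm:process}.

\subsection{Exposing the digraph}

Give every pair $uv\in V\times V$, including loops, an independent uniform label $\xi_{uv}\in[0,1]$. Ordering the non-loop pairs by label generates the process. Let $B_t$ be the digraph of pairs with label at most $t$.

Let $\gamma=10^{-3}$. Choose a sufficiently small constant $\eta>0$, and then a sufficiently small constant $\eps>0$. Given $k$, put $k_*=\lfloor\sqrt k\rfloor^2$ and define $p,d,r,p_0$ by
$$\Pr[\Bin(n,p)<k_*]=n^{-1+\gamma},\qquad d=np,\qquad r=\eta\sqrt{d\log n},\qquad p_0=p-r/n.$$
Write $B=B_{p_0}$. Let $Z^+$ and $Z^-$ be the sets of vertices whose out-degree, respectively in-degree, in $B$ is less than $k_*+r$. Put $Z=Z^+\cup Z^-$ and $W=V\setminus Z$. We round $k$ to a square so that at most $\sqrt n$ different pairs $(Z^+,Z^-)$ occur.

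Let $G$ be obtained from $B$ as follows. For each $z\in Z^+$, add the $k$ non-loop arcs leaving $z$ with the smallest labels. For each $z\in Z^-$, add the $k$ non-loop arcs entering $z$ with the smallest labels. Then delete all loops at vertices of $Z$. Note that every free arc of $G$ lies in $B$, and that $G$ is determined by $B$ and the labels of the non-free pairs.

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{param}
The parameters satisfy the following.
\begin{enumerate}[(i)]
\item $\frac12\log n\le d\le k_*+\sqrt{2d\log n}$. In particular, $d\le2k+2\log n$ and $p\le3\alpha$.
\item $\Pr[\Bin(n,p_0)<k_*+r]\le n^{-1+2\gamma}$.
\item $np_0\ge k_*+r\ge k+r/2+1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{typical}
W.h.p.\ the following hold for all $2^{10}\le k\le\alpha n$, where $\zeta=k^{1/10}$.
\begin{description}
\item[(P1)] $Z^+\cap Z^-=\emptyset$ and $|Z|\le n^{3\gamma}$.
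\item[(P2)] In $G$, every vertex has at most $\zeta$ out-neighbours in $Z$ and at most $\zeta$ in-neighbours in $Z$. If $k\le n^{1/4}$, then $e_G(Z,Z)=0$.
\item[(P3)] $e_B(X,Y),\,e_B(Y,X)\le r|X|/4+k|Y|/2$ whenever $|X|,|Y|\le\eps n$.
\item[(P4)] $e_B(X,Y)\in p_0|X||Y|\pm3n\sqrt d$ for all $X,Y\subseteq V$.
\item[(P5)] $B_p$ is thin and has a vertex of out-degree less than $k$.
\end{description}
\end{lemma}

If (P5) holds, then all non-loop arcs of $B_p\cup G$ belong to $D^{(k)}$.

\subsection{Finding the $1$-factors}

A cycle inside $Z$ may have no free arc, so we need factors without such cycles.

\begin{lemma}\label{factors}
If (P1)--(P4) hold, then $G$ contains $k$ edge-disjoint $1$-factors, each of which has at most one arc with both ends in $Z$.
\end{lemma}

\begin{proof}
We first check \eqref{eq:GR} for $|Y|<|X|$ and $|Y|\le n/2$. The reverse digraph is treated identically. Let $G_0\subseteq G$ be $B$ without its loops at $Z$. We have $np_0-k\ge r/2$ and $r/\sqrt d\to\infty$. So by (P4), $G_0$ satisfies the hypotheses of Lemma \ref{large} with $np_0$ in the role of $d$. This deals with $|X|\ge\eps n$.

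Suppose that $|X|<\eps n$, and put $X_0=X\cap Z^+$ and $X_1=X\setminus Z^+$. Vertices of $X_0$ have out-degree at least $k$ in $G$. By Lemma \ref{param}(iii), vertices of $X_1$ have out-degree at least $k+r/2$ in $G_0$. Using (P2), (P3) and $\zeta\le k/2$, we get
$$e_G(X,V\setminus Y)\ge\big(k|X_0|-\zeta|Y|\big)+\Big(\big(k+\tfrac r2\big)|X_1|-\tfrac r4|X_1|-\tfrac k2|Y|\Big)\ge k(|X|-|Y|).$$
Hence $G$ has a $k$-factor $R$.

Let $F$ be the set of arcs of $R$ inside $Z$. If $F$ is empty, any decomposition of $R$ will do. Otherwise $k>n^{1/4}$ by (P2). Then $d=(1+o(1))k$, and both $r$ and $|F|\le|Z|^2$ are $o(k)$. Arcs of $G\setminus B$ have an end in $Z$, so (P3) and (P4) give
\begin{equation}\label{eq:expand}
e_G(X,Y)\le e_B(X,Y)+2|Z||X|\le0.6k|X|\quad\text{whenever }|X|=|Y|\le n/2.
\end{equation}

For each $uv\in F$ in turn, we remove from $R$ a $1$-factor whose only arc in $F$ is $uv$. Suppose that at some point this is impossible. The current remainder $R'$ is regular of degree at least $k-|F|$. By Hall's theorem there are $X\subseteq V\setminus\{u\}$ and $X'\subseteq V\setminus\{v\}$ with $|X|+|X'|=n$ such that no arc of $R'\setminus F$ goes from $X$ to $X'$. Both sets are non-empty. If $|X|\le n/2$, then
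$$e_{R'}(X,V\setminus X')\ge(k-|F|)|X|-|F|>0.6k|X|,$$
contradicting \eqref{eq:expand}. The case $|X'|\le n/2$ is symmetric. Once $F$ is exhausted, we decompose the remainder arbitrarily.
\end{proof}

\subsection{Relabelling the heads}

For a permutation $\pi$ of $V$ and a digraph $H$, let $\pi H=\{u\pi(v):uv\in H\}$.

\begin{lemma}\label{relabel}
Assume (P1) and (P2), and let $M_1,\dots,M_k$ be as in Lemma \ref{factors}. Let $\pi$ be a uniformly random permutation of $V$ which fixes every vertex of $Z$. With probability $1-O(n^{-2})$, the factors $\pi M_1,\dots,\pi M_k$ satisfy condition (i) of Lemma \ref{merge} and can be marked so as to satisfy condition (ii).
\end{lemma}

\begin{proof}
There are no loops at $Z$, and $\pi$ does not change the arcs inside $Z$. So every cycle of $M_i$ and of $\pi M_i$ meets $W$. For $v\in V$, let $f_i(v)$ be the first term of $M_i(v),M_i^2(v),\dots$ that lies in $W$. The next vertex of $W$ after $v$ along $\pi M_i$ is then $\pi(f_i(v))$.

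The restriction of $f_i$ to $W$ is a permutation. Thus erasing $Z$ from the cycles of $\pi M_i$ gives the cycles of $g_i=\pi\circ f_i|_W$, which is a uniformly random permutation of $W$. Its number $c_i$ of cycles satisfies the classical identity $\E\,2^{c_i}=|W|+1$. By Markov's inequality, (i) fails with probability at most $k(n+1)2^{-\log^2n}$.

Let $C_i(v)$ be the set of vertices of $W$ on the cycle of $\pi M_i$ through $v$. Put $j=\lceil10\log k\rceil$.

\begin{claim}\label{short}
With probability $1-O(n^{-2})$, for every $v\in V$ and every integer $\ell\ge1$, at most $3\zeta j\ell$ indices $i$ satisfy $|C_i(v)|\le\ell$.
\end{claim}

To prove the claim, fix $v$ and $\ell$. We may assume that $j\ell\le n/3$, since otherwise $3\zeta j\ell>k$. Call a sequence $(i_1,\dots,i_j)$ \emph{fresh} if, for every $t$,
$$|C_{i_t}(v)|\le\ell\qquad\text{and}\qquad\pi(f_{i_t}(v))\notin C_{i_1}(v)\cup\dots\cup C_{i_{t-1}}(v).$$

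Fix a sequence and reveal its cycles one after another. Revealing $C_i(v)$ in its cyclic order reveals exactly those values of $\pi$ which belong to $C_i(v)$. So the second condition says that $\pi(f_{i_t}(v))$ is still unrevealed at step $t$. Suppose that this is so and that the earlier steps met both conditions. Let $x\in W$ be the vertex with $f_{i_t}(x)=f_{i_t}(v)$. In the revealed part of $g_{i_t}$, the vertex $x$ is the end of a maximal path. Let $x^*$ be the first vertex of this path.

Follow $g_{i_t}$ from $x$, revealing values as they are needed. For the cycle to have length at most $\ell$, one of the first $\ell$ newly revealed values must be $x^*$. Each of them is uniform on a set of size at least $|W|-j\ell\ge n/2$, so this has probability at most $2\ell/n$. The expected number of fresh sequences is therefore at most $(2k\ell/n)^j$.

On the other hand, each $y\in W$ equals $f_i(v)$ for at most $\zeta+1$ indices $i$. Indeed, for such an $i$ the arc of $M_i$ entering $y$ has its tail in $Z\cup\{v\}$, and we may use (P2) and edge-disjointness. Suppose that more than $3\zeta j\ell$ indices have $|C_i(v)|\le\ell$. When we build a fresh sequence term by term, at most $(\zeta+1)j\ell$ of these indices are excluded at each step. So there are at least $\ell^j$ fresh sequences. By Markov's inequality this has probability at most $(2k/n)^j$.

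This bound is $O(n^{-5})$. For $k\le\sqrt n$ use $j\ge10$, and for $k>\sqrt n$ use $j\ge5\log n$ and $2k/n\le2\alpha$. A union bound over $v$ and $\ell$ proves the claim.

\medskip
Now fix $\pi$ satisfying (i) and the claim. Cycles with $|C_i(v)|>k$ contribute at most $1$ to the sum below. Grouping the others dyadically by size, we obtain
$$\sum_{i=1}^k\frac1{|C_i(v)|}\le\lambda\quad\text{for all }v,\qquad\text{where }1\le\lambda=O(\zeta\log^2k)=o(\rho).$$
Since $Z^+\cap Z^-=\emptyset$, each vertex of $Z$ makes at most one arc of its cycle non-free. So the cycle of $\pi M_i$ through $v$ has at least $|C_i(v)|\ge1$ free arcs.

Mark a uniformly random free arc on each cycle, independently. The number of marked arcs with tail $v$ is a sum of independent indicators with mean $\lambda_v\le\lambda$, and $\sum_v\lambda_v\le k\log^2n$. It reaches $\rho$ with probability at most
$$\lambda_v^\rho/\rho!\le\lambda_v(e\lambda/\rho)^\rho\le\lambda_ve^{-\rho}.$$
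The same holds for heads. As $2k\log^2n\cdot e^{-\rho}<1$, some marking satisfies (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:process}}

If $\delta(D_m)=k\ge1$, then $D_m\supseteq D^{(k)}$. By Theorem \ref{fixedk} and Lemma \ref{dense}, it remains to show that w.h.p.\ $\psi(D^{(k)})\ge k$ for all $2^{10}\le k\le\alpha n$. Let $\mathcal E_k$ be the event that (P1)--(P5) hold for $k$ but $\psi(D^{(k)})<k$. By Lemma \ref{typical}, it suffices to prove that $\sum_k\Pr[\mathcal E_k]=o(1)$.

Fix $k$ and sample the labels $\xi$. Choose a uniformly random permutation $\pi$ fixing $Z$ pointwise, and define new labels by $\xi'_{u\pi(v)}=\xi_{uv}$. For any sets $S^+,S^-$, a permutation fixing $S^+\cup S^-$ pointwise preserves both the product measure and the event $\{Z^+=S^+,\,Z^-=S^-\}$. Hence $\xi'$ has the same distribution as $\xi$, and we may estimate the probability of $\mathcal E_k$ for $\xi'$.

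The labels $\xi'$ give the same sets $Z^+,Z^-$ as $\xi$, and they give $\pi B$ and $\pi G$ in place of $B$ and $G$. Moreover, (P1)--(P4) hold for $\xi'$ if and only if they hold for $\xi$.

Condition on $B$ and on the $\xi$-labels of the non-free pairs, and suppose that (P1)--(P4) hold. Choose $M_1,\dots,M_k\subseteq G$ by Lemma \ref{factors}, and only then reveal $\pi$. With probability $1-O(n^{-2})$ the conclusion of Lemma \ref{relabel} holds. The $\xi'$-labels of the free pairs outside $\pi B$ are still independent and uniform on $(p_0,1]$. Each is at most $p$ with probability
$$q=\frac{p-p_0}{1-p_0}\ge\frac rn\ge\frac{\eta\sqrt{k\log n}}n,$$
where we used $d\ge k$. Let $B'$ consist of $\pi B$ and all free pairs with $\xi'$-label at most $p$.

Apply Lemma \ref{merge} to $\pi B$ and the factors $\pi M_i$, with $c=\eta$. Except with probability $(k\log n)^{-2}$, one of two things happens. Either $B'$ is not thin, and then (P5) fails for $\xi'$. Or $B'\cup\pi G$ contains $k$ edge-disjoint Hamilton cycles. These use no loops, so if (P5) holds for $\xi'$ they lie in the corresponding $D^{(k)}$. In both cases $\mathcal E_k$ does not occur for $\xi'$. Therefore
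$$\sum_k\Pr[\mathcal E_k]\le\sum_{k\le\alpha n}\Big(O(n^{-2})+\frac1{k^2\log^2n}\Big)=o(1).$$
This completes the proof. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{param}]
Put $\theta=\sqrt{d\log n}$, so that $r=\eta\theta$.

(i) If $d>k_*$, then Lemma \ref{chernoff} gives $n^{-1}\le e^{-(d-k_*)^2/(2d)}$. So in any case $d\le k_*+\sqrt2\,\theta\le k+d/2+\log n$. This yields the upper bounds on $d$ and $p$. Also $e^{-3d/2}\le(1-p)^n\le n^{-1+\gamma}$, which yields $d\ge\frac12\log n$.

(ii) Let $b_j=\Pr[\Bin(n,p)=j]$ and $s=\lceil r\rceil$. By (i), $k_*-s\ge d-2\theta$. For $j\ge\max\{0,d-2\theta\}$ we have
$$\frac{b_{j+1}}{b_j}=1+\frac{d-j-(1-p)}{(j+1)(1-p)}\le1+\frac{3\theta}{j+1}.$$
Consider an integer $j$ with $k_*\le j<k_*+r$. If $d\le100\log n$, then $s\le11\eta\log n$ and
$$b_j\le b_{k_*-1}\prod_{l=1}^s\Big(1+\frac{3\theta}l\Big)\le b_{k_*-1}\big(e(1+3/\eta)\big)^s,$$
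and there are only $O(\log n)$ such $j$. If $d>100\log n$, then $d-2\theta\ge0.8d$, and so
$$b_j\le e^{4s\theta/d}b_{j-s}\le n^{5\eta}b_{j-s},\qquad\text{where }j-s<k_*.$$
In both cases, summing over $j$ shows that for small $\eta$
$$\Pr[\Bin(n,p)<k_*+r]\le n^{-1+3\gamma/2}.$$

We now pass from $p$ to $p_0$. For $j\ge\max\{0,d-2\theta\}$,
$$\frac{\Pr[\Bin(n,p_0)=j]}{b_j}=\Big(1-\frac rd\Big)^j\Big(1+\frac r{n-d}\Big)^{n-j}\le\exp\Big(\frac{r(d-j)}{d(1-p)}\Big)\le n^{3\eta}.$$
By Lemma \ref{chernoff}, $\Pr[\Bin(n,p_0)<d-2\theta]\le n^{-(2-\eta)^2/2}\le n^{-1}$. So the probability in (ii) is at most $n^{-1}+n^{-1+3\gamma/2+3\eta}\le n^{-1+2\gamma}$.

(iii) By (i), the variance of $\Bin(n,p_0)$ tends to infinity. If $np_0<k_*+r$, then the central limit theorem contradicts (ii). Hence $d\ge np_0\ge k_*+r$, and $k-k_*\le2\sqrt{k_*}\le2\sqrt d=o(r)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{typical}]
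(P1) Both $|Z^+|$ and $|Z^-|$ are binomial with mean at most $n^{2\gamma}$. So $\Pr[|Z|>n^{3\gamma}]\le e^{-n^\gamma}$, and in particular $\E|Z|^i\le2n^{3i\gamma}$ for $i\le3$.

For a vertex $v$, consider the two events that fewer than $k_*+r$ non-loop arcs of $B$ leave $v$, and that fewer than $k_*+r$ enter $v$. They are independent. The loop at $v$ is absent with probability at least $1/2$, so by Lemma \ref{param}(ii) each event has probability at most $2n^{-1+2\gamma}$. Thus $\Pr[v\in Z^+\cap Z^-]\le4n^{-2+4\gamma}$. Summing over $v$ and the at most $\sqrt n$ values of $k_*$ gives $o(1)$.

(P2) For $k>n^{1/4}$ this follows from $|Z|\le n^{3\gamma}\le\zeta$. Let $t=3n^{-3/4}$. W.h.p.\ every vertex has at least $n^{1/4}$ non-loop arcs of $B_t$ in each direction. Then $G\subseteq B_t$ for all $k\le n^{1/4}$, since $p\le t$ for these $k$.

The event that given vertices lie in $Z$ is increasing in the labels, while the event that given arcs lie in $B_t$ is decreasing. By Harris' inequality, the expected number of non-loop arcs of $B_t$ inside $Z$ is at most $t\,\E|Z|^2=O(n^{-3/4+6\gamma})$. Likewise, the expected number of vertices with three out-neighbours or three in-neighbours in $Z$ is at most $2nt^3\,\E|Z|^3=O(n^{-5/4+9\gamma})$. Both bounds sum to $o(1)$ over $k\le n^{1/4}$. As $\zeta\ge2$, this gives (P2).

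(P3) Fix non-empty $X,Y$ of sizes $x,y\le\eps n$. Put $u=x+y$ and $t=rx/4+ky/2$, so that $t\ge10u$. Since $d\le2k+2\log n$ and $r\ge\frac\eta2\log n$, the mean of $e_B(X,Y)$ is at most $dxy/n\le16tu/(\eta n)$. For small $\eps$, Lemma \ref{chernoff} gives
$$\Pr[e_B(X,Y)\ge t]\le\Big(\frac{16eu}{\eta n}\Big)^{10u},$$
and the same holds for $e_B(Y,X)$. There are at most $(2en/u)^u$ pairs $(X,Y)$ with a given $u$. Let $C=2e(16e/\eta)^{10}$, and take $\eps$ so small that $C(2\eps)^7\le1/2$. Then (P3) fails for a given $k$ with probability at most
$$2\sum_{2\le u\le2\eps n}\big(C(u/n)^9\big)^u\le2\sum_{u\ge2}(u/n)^2\,2^{-u}=O(n^{-2}).$$

(P4) By Lemma \ref{chernoff}, each of the $4^n$ pairs $(X,Y)$ fails with probability at most $2e^{-3n}$.

(P5) The out-degrees of $B_p$ are independent, so all of them are at least $k$ with probability at most $(1-n^{-1+\gamma})^n\le e^{-n^\gamma}$. Since $p\le3\alpha$, the last bound in Lemma \ref{chernoff} shows that $B_p$ fails to be thin with probability at most
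$$2n(0.3e)^{n/100}+\sum_{x\ge n^{1/4}}n^{2x}(6e\alpha)^{x^2/2}=o(n^{-2}).$$
A union bound over $k$ completes the proof.
\end{proof}

\end{document}
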